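# The Update Time of Dynamic Two-Dimensional Pattern Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an $n\times n$ text and an $h\times w$ pattern, $h\le w$, that both change by symbol substitutions. The goal is to maintain the number of occurrences of the pattern in the text. For one-dimensional strings this takes polylogarithmic time per update. In two dimensions, the standard reduction to one dimension takes $\tilde O(h)$ time, which may be linear in $n$.

We give a randomized data structure with amortized update time $\tilde O(\min\{h,\,n/\sqrt w\})$, which is always $\tilde O(n^{2/3})$. We also prove that, under the Online Matrix-Vector conjecture, this bound cannot be improved by a polynomial factor for any polynomially large pattern with $w\le n/2$. The lower bound holds even for deciding whether a binary pattern occurs. It implies that text indexes, suffix arrays and longest common substrings, which all have polylogarithmic update time in one dimension, require polynomial time per operation in two.

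## 1 Introduction

Finding a rectangular pattern in a rectangular text is the basic search problem on images and other arrays. Its static complexity is well understood. Bird [7] and Baker [6] solved it by a reduction to one dimension. The theory of two-dimensional periodicity [2] led to linear-time algorithms for arbitrary alphabets [3, 12]. Texts can be indexed for square patterns [14, 19] and, as was shown recently, for rectangular ones [13].

For one-dimensional strings the dynamic problem is well understood too. Amir, Landau, Lewenstein and Sokol [5] maintain the occurrences of a fixed pattern in a changing text. Sahinalp and Vishkin [22] and Alstrup, Brodal and Rauhe [1] index a changing text with polylogarithmic update time. The dynamic suffix array of Kempa and Kociumaka [18], combined with fingerprints, counts the occurrences of a changing pattern in a changing text in polylogarithmic time. Polynomial conditional lower bounds are known for harder variants, such as matching with wildcards and computing Hamming distances [10].

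Much less is known in two dimensions. The closest work is by Clifford, Fontaine, Starikovskaya and Vildhøj [9]. They support text substitutions in $O(\log^2 n)$ time and test, in polylogarithmic time, whether the pattern occurs at a *given* position. This does not find the occurrences, because a text update affects up to $hw$ positions and a pattern update affects all of them. Combining the reduction of Bird and Baker with one-dimensional dynamic techniques gives $\tilde O(h)$ time per update (see Observation 1). As far as we know, no polynomially faster algorithm was known, and no polynomial lower bound either.

We close this gap. Our results are the following.

1. The number of occurrences can be maintained in $\tilde O(\min\{h,n/\sqrt w\})\le\tilde O(n^{2/3})$ amortized time per update, and the occurrences can be listed in $\tilde O(1)$ time each. More generally, for every $1\le\ell\le h$, text updates can be handled in $\tilde O(\ell+h/\ell)$ time and pattern updates in $\tilde O(\ell+n^2/(w\ell))$ time.
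2. Under the Online Matrix-Vector (OMv) conjecture [15], the first bound is optimal up to subpolynomial factors whenever $h=n^{\Omega(1)}$ and $w\le n/2$. So is the trade-off, for $\sqrt h\le\ell\le\min\{h,n/\sqrt w\}$.
3. A fixed pattern can be matched in a changing text in $\tilde O(\sqrt h)$ time per update. Under OMv, dynamic two-dimensional indexes, suffix arrays and longest common submatrices require polynomial time.

Section 2 fixes notation and recalls known tools. Section 3 builds an index for one-dimensional strips of the two matrices. Section 4 presents the algorithm, and Section 5 the lower bound. Section 6 derives the consequences listed in item 3.

## 2 Preliminaries

We write $[a,b)$ for the set of integers $a\le i<b$, and $[k]=[0,k)$. Logarithms are binary, and $\tilde O$ hides factors polylogarithmic in $n$. We use the word RAM, and symbols are integers bounded by $n^{O(1)}$.

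A point $p=(p_1,p_2)$ has row $p_1$ and column $p_2$. The *text* $T$ is indexed by $[n]\times[n]$ and the *pattern* $P$ by $[h]\times[w]$. By transposing, we may assume $h\le w\le n$. A *position* is a point $z\in[n-h+1]\times[n-w+1]$, and its *window* is $z+([h]\times[w])$. The position $z$ *matches on* $F\subseteq[h]\times[w]$ if $T[z+p]=P[p]$ for all $p\in F$. It is an *occurrence* if it matches on all of $[h]\times[w]$. An *update* substitutes one symbol of $T$ or of $P$.

A vector $u$ is a *period* of a matrix $X$ on a rectangle $F$ if $X[p]=X[p+u]$ whenever $p,p+u\in F$. Since $F$ is convex, every integer multiple of $u$ is then a period as well. Parallel integer vectors can be written as $t_1v,\dots,t_rv$ with $v$ primitive. Their *gcd* is $\gcd(t_1,\dots,t_r)\,v$, defined up to sign.

**Lemma 1** (Fine and Wilf [11]). *A string of length at least $p+q$ with periods $p$ and $q$ also has period $\gcd(p,q)$.*

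A standard consequence is that the occurrences of a string of length $w$ in a string of length at most $3w/2$ form an arithmetic progression.

**Fingerprints.** We use two-dimensional Karp–Rabin fingerprints [17, 9]. Fix a prime $q=n^{\Theta(1)}$ larger than all symbols, and choose random nonzero $\xi,\zeta\in\mathbb F_q$. The fingerprint of a matrix $X$ is $\sum_pX[p]\,\xi^{p_1}\zeta^{p_2}$. Range-sum trees over $T$ and $P$ support updates and return the fingerprint of any subrectangle in $\tilde O(1)$ time.

Two different rectangles of the same shape collide with probability at most $2n/(q-1)$. Consider a sequence of $n^{O(1)}$ updates that is fixed in advance. If $q$ is a large enough polynomial, then with high probability no two different subrectangles of the same shape, taken at any times, collide. We assume this from now on. It is our only use of randomness. In particular, we can test in $\tilde O(1)$ time whether a vector is a period on a rectangle.

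**Strips.** A *strip* is a submatrix of $T$ or $P$ formed by an interval of columns and by one or two intervals of rows. We read it as a string whose letters are its columns. Strips are compared only when their row intervals have the same lengths. The *name* of a fragment of a strip consists of its length and its fingerprints, written in $\nu=O(\log n)$ bits. Letters are ordered by their names. Binary search on names gives longest common prefixes and lexicographic comparisons of fragments, or of reversed fragments, in $\tilde O(1)$ time.

**Lemma 2** (dynamic range trees [23]). *Let $d$ be a constant. A set of $N$ points in a product of $d$ totally ordered sets can be maintained under insertions and deletions so that an aggregate of the points in a query box can be computed. Each operation takes $\log^{O(1)}N$ comparisons and merges of aggregates, amortized. The space is $N\log^{O(1)}N$.*

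Some of our coordinates are fragments of strips. We handle them as Amir and Boneh [4] handle the words in their $k$-words tree. They are compared through longest common prefix queries, and the affected points are deleted before an update and reinserted after it. All search keys are pointers to points that are currently stored.

The OMv conjecture states that no algorithm with error probability at most $1/3$ can multiply an $N\times N$ Boolean matrix by $N$ vectors, given one at a time, in total time $O(N^{3-\varepsilon})$ for a constant $\varepsilon>0$.

**Lemma 3** ([15, Section 2]). *Under the OMv conjecture, the following problem has no $O(N^{3-\varepsilon})$-time algorithm with error probability at most $1/3$, for any $\varepsilon>0$. Given an $N\times N$ Boolean matrix $A$ and then $N$ pairs of vectors $(\mathbf u,\mathbf v)$, output each Boolean product $\mathbf u^{\top}A\mathbf v$ before the next pair arrives.*

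## 3 The Strip Index

Put $b=\lfloor w/8\rfloor$. A *pattern strip* is a strip of $P$ of length $w$. A *text strip* is a strip of $T$ with length in $[w,w+b)$. This section shows how to match one strip against a whole collection of strips in $\tilde O(1)$ time.

The ingredients are known, and we include proofs because we need this particular interface. The parsing is a variant of Jeż's recompression [16], with the length restriction of Kociumaka, Radoszewski, Rytter and Waleń [20]. Maintaining such parsings goes back to [21, 22]. Range searching on the two contexts of an anchor is used in [1], and the separate counting of periodic occurrences follows the approach of [18].

Set
$$K=\lceil\log_{4/3}n\rceil,\qquad D=K(2\nu+1),\qquad \tau=\lfloor w/(8D)\rfloor,\qquad \rho=D\tau .$$
If $w<8D$, then $hw=\tilde O(1)$. In that case we keep the fingerprints of all windows in a search tree, which solves the whole problem in $\tilde O(1)$ time per update. So assume $w\ge 8D$. Then $\tau\ge1$ and $\rho\le w/8$.

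**Definition 1.** *A* cut *of a string $S$ is an integer $c\in[|S|+1]$, placed between the letters $c-1$ and $c$. A* phrase *is the fragment between two consecutive cuts. It is* small *if its length is at most $\tau$. Initially every integer in $[|S|+1]$ is a cut. The* parsing *of $S$ removes cuts in rounds of two kinds.*

- *A* run round *removes every cut between two equal small phrases.*
- *A* $(t,\sigma)$-round, *for $t\in[\nu]$ and $\sigma\in\{0,1\}$, removes every cut between two small phrases whose names have $t$-th bit $\sigma$ on the left and $1-\sigma$ on the right.*

*A* phase *is a run round followed by all $2\nu$ rounds of the second kind. The parsing has $K$ phases, and so $D$ rounds. The cuts and phrases that remain are* final.

A $(t,\sigma)$-round merges disjoint pairs of phrases. Hence a phrase longer than $2\tau$ is created by a run round, as a power of a small phrase, and it never changes again. We call the integers from $\rho$ to $w-\rho$, inclusive, the *zone*.

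**Lemma 4.** *The parsing has the following properties.*

1. *No two adjacent final phrases are both small.*
2. *Let a pattern strip $S$ occur in a text strip $B$ at offset $x$, and let $c$ be in the zone. After every round, $c$ is a cut of $S$ if and only if $x+c$ is a cut of $B$.*
3. *The cuts of all rounds can be computed in $\tilde O(|S|)$ time and maintained in $\tilde O(1)$ time per changed letter.*

**Proof:** (1) Take two adjacent small phrases at the start of a phase. At least one of them is merged during the phase. Otherwise they keep their names throughout, and the cut between them is removed by the run round or by a round for a bit in which the names differ.

Suppose that two adjacent final phrases are small, and consider the fragment that they cover. All phrases inside it are small at all times. If it has $s\ge2$ phrases after a phase, then it had at least $s+\lfloor s/2\rfloor\ge4s/3$ phrases before that phase. Its length is therefore at least $2(4/3)^K>n$, a contradiction.

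(2) Whether a cut $c$ survives a round depends only on the cuts and letters within distance $\tau$ of $c$. By induction, its presence after $r$ rounds depends only on the letters in $[c-r\tau,c+r\tau)$, provided that this interval lies inside the string.

(3) Store the cuts of each round in a search tree. The construction follows the definition. Now let one letter change. We claim that after round $r$ there is an interval $I_r$ such that:

- it contains the changed letter and is bounded by cuts common to the old and new parsings;
- the two parsings agree outside it;
- each parsing has at most $2r+2$ cuts in it, endpoints included.

This is clear for $r=0$. In round $r+1$, a cut outside $I_r$ has the same two adjacent phrases in both parsings, so it has the same fate in both. Obtain $I_{r+1}$ by extending $I_r$ to the next surviving cut on each side, if there is one. This adds at most two cuts. Thus only $O(D^2)$ cuts need to be reconsidered. □

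Let $\mu=\lfloor w/2\rfloor$. Suppose that the final phrase containing letter $\mu$ of a strip $V$ is longer than $2\tau$. It was then created as a power of a small phrase $X$, which we call the *root* of $V$. Let $\varphi_V$ be the start of this final phrase. Its maximal extension in $V$ with period $|X|$ is the *run* of $V$. The root and the run can be found in $\tilde O(1)$ time.

A pattern strip is *flat* if it has no final cut in the zone. A flat strip has a root, since $w-2\rho>2\tau$. It is *periodic* if, in addition, its run is the whole strip.

**Definition 2.** *The* anchor *$\alpha(S)$ of a pattern strip $S$ is*

- *its first final cut in the zone, if $S$ is not flat;*
- *an endpoint of its run other than $0$ and $w$, if $S$ is flat but not periodic;*
- *$\varphi_S\bmod|X|$, if $S$ is periodic with root $X$.*

*The set $\mathcal A(B)$ of anchors of a text strip $B$ contains its final cuts. If $B$ has a root $X$, the set also contains the endpoints of the run and the first (up to) three integers in the run that are congruent to $\varphi_B$ modulo $|X|$.*

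By Lemma 4(1), $|\mathcal A(B)|=O(w/\tau)=\tilde O(1)$. An occurrence of $S$ in $B$ at offset $x$ is *anchored* if $x+\alpha(S)\in\mathcal A(B)$.

**Lemma 5.** *Let $S$ be a pattern strip and $B$ a text strip.*

1. *If $S$ is not periodic, all its occurrences in $B$ are anchored.*
2. *Let $S$ be periodic with root $X$. Then $S$ occurs in $B$ at $x$ if and only if $B$ has root $X$, its run contains $[x,x+w)$, and $x+\alpha(S)\equiv\varphi_B\pmod{|X|}$. The first two occurrences, if they exist, are anchored.*

**Proof:** Let $S$ occur at $x$. If $S$ is not flat, Lemma 4(2) shows that the occurrence is anchored.

Let $S$ be flat. Since $x<b$, the zone shifted by $x$ covers letter $\mu$ of $B$. By Lemma 4(2), the last cuts disappear from the zone of $S$ and from the shifted zone of $B$ in the same round. In both strings that round creates a phrase longer than $2\tau$. So it is a run round, and both phrases are final.

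Just before this round the zone contains two consecutive cuts, and they correspond in the two strings. Hence $S$ and $B$ have the same root $X$, and $x+\varphi_S\equiv\varphi_B\pmod{|X|}$. Moreover, the run of $S$ is the part of the run of $B$ inside $[x,x+w)$. This proves (1) and the necessity of the conditions in (2).

Conversely, under these conditions $B[x,x+w)$ and $S$ both have period $|X|$ and both have a copy of $X$ at offset $\alpha(S)$. So they are equal. Finally, if the run of $B$ starts at $s$, the first two occurrences satisfy $s\le x+\alpha(S)<s+3|X|$, so they are anchored. □

**Definition 3.** *Let $Z\subset\mathbb Z^2$ be finite and nonempty. If $Z$ is not collinear, a* summary *of $Z$ consists of three non-collinear points of $Z$. Otherwise it consists of the extreme points of $Z$ and the gcd of all differences of its points.*

Summaries can be translated, and two summaries can be merged into a summary of the union in $\tilde O(1)$ time. Indeed, if their points include three non-collinear ones, we keep those. Otherwise the union is collinear, and its gcd is the gcd of the two stored gcds and one difference between the two sets.

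**Lemma 6.** *A collection of strips with distinct integer labels can be maintained in $\tilde O(1)$ amortized time per changed strip so that the following queries take $\tilde O(1)$ time. Here $\Lambda$ and $I$ are intervals, and the parsing of the query strip is assumed to be maintained.*

- $\mathrm{Count}(S,\Lambda,I)$, *for a collection of text strips $B_a$: return the number of pairs $(a,x)\in\Lambda\times I$ such that $S$ occurs in $B_a$ at $x$.*
- $\mathrm{Find}(B,\Lambda)$, *for a collection of pattern strips $S_a$: let $Y$ be the set of pairs $(a,x)$ such that $a\in\Lambda$ and $S_a$ occurs in $B$ at $x$. Report that $Y$ is empty, or return a summary of a nonempty set $Y^\circ\subseteq Y$. If $Y^\circ$ is collinear with gcd $u$, then $Y\subseteq z+\mathbb Zu$ for every $z\in Y^\circ$.*

**Proof:** The *contexts* of $\gamma$ in a strip $V$ are the reverse of $V[0,\gamma)$ and the suffix $V[\gamma,|V|)$. The strip $S$ occurs in $B$ at $\gamma-\alpha(S)$ exactly when both contexts of $\alpha(S)$ in $S$ are prefixes of the corresponding contexts of $\gamma$ in $B$. A string $U$ is a prefix of $V$ exactly when $U\le V<U\infty$, where $\infty$ is larger than every letter. So anchored occurrences can be found by box queries.

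*Count, when $S$ is not periodic.* For each $\gamma\in\mathcal A(B_a)$, store a point whose coordinates are the two contexts of $\gamma$, the label $a$, and $\gamma$. By Lemma 5(1), the answer is the number of points in one box.

*Count, when $S$ is periodic.* Let $X$ be its root and $p=|X|$. By Lemma 5(2), only strips $B_a$ with root $X$ and a run $[s_a,t_a)$ of length at least $w$ matter. Put $f_a(y)=\lfloor(y+\alpha(S)-\varphi_{B_a})/p\rfloor$. The number of occurrences in $B_a$ at offsets at most $c$ is
$$f_a(\min\{c,t_a-w\})-f_a(\min\{c,s_a-1\}).$$
It thus suffices to compute $\sum_{a\in\Lambda}f_a(\min\{c,y_a\})$ for stored values $y_a$. Split this sum according to whether $y_a\le c$. In each part the terms have the form $\lfloor(e-g_a)/p\rfloor$, where $e$ depends only on the query and $g_a$ only on $B_a$. Such a term equals $\lfloor e/p\rfloor-\lfloor g_a/p\rfloor$, less one if $e\bmod p<g_a\bmod p$. So $O(1)$ range sums suffice, over points $(\text{name of }X,\ a,\ y_a,\ g_a\bmod p)$ with weights $1$ and $\lfloor g_a/p\rfloor$.

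*Find.* Let $U_a$ and $V_a$ be the contexts of $\alpha(S_a)$. Store the point $(U_a,U_a\infty,V_a,V_a\infty,a)$, and aggregate summaries of the pairs $(a,-\alpha(S_a))$. For each $\gamma\in\mathcal A(B)$, make one box query and translate the result by $(0,\gamma)$. Merging the results gives a summary of the set $Y^\circ$ of anchored occurrences. By Lemma 5, every other element of $Y$ continues an arithmetic progression whose first two terms lie in $Y^\circ$. This gives the required property.

In all cases a strip contributes $\tilde O(1)$ points. They are replaced when it changes, using Lemmas 2 and 4(3). □

Halving $\Lambda$ and $I$ recursively lists the pairs counted by Count in $\tilde O(1)$ time each.

Divide the columns of positions into *blocks* of $b$ consecutive columns, where the last block may be narrower. The *span* of a block $[x_0,x_0+b')$ is the interval $[x_0,x_0+b'+w-1)$ of text columns. Each text column lies in $O(1)$ spans.

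**Observation 1.** *The number of occurrences can be maintained in $\tilde O(h)$ time per text update and $\tilde O(1)$ time per pattern update.*

**Proof:** For each row $y$ of positions and each block, store the text strip on the rows $[y,y+h)$ and the span of the block. A text update changes $O(h)$ of these strips. One Count query with $S=P$ gives the answer. □

## 4 Dynamic Two-Dimensional Matching

### 4.1 The Idea

Fix an integer $1\le\ell\le h$ and put $L=4\lfloor\log\ell\rfloor+7$. If $h\le2L\ell$, Observation 1 already gives $\tilde O(\ell)$ time per update. So assume $h>2L\ell$.

Divide the rows of positions into *bands* of $\ell$ consecutive rows, where the last band may be smaller. A *region* is the product of a band and a block. There are $O(n^2/(w\ell))$ regions. We will count the occurrences in any one region in $\tilde O(1)$ amortized time.

Define the nested *slabs*
$$J_i=[i\ell,\,h-i\ell)\times[w]\qquad(0\le i\le L).$$
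The *border* is the complement of $J_L$ in $[h]\times[w]$, that is, the top and bottom $L\ell$ rows. A text cell lies in the border of a window for only $\tilde O(\ell)$ rows of positions. We can therefore afford to index all borders explicitly.

We cannot do this for the middle of the windows. However, the windows of a region share almost all of their middle rows. If several of them agree with the pattern there, the pattern is periodic, and periodicity tells us which border matches are true occurrences. Amir and Boneh [4] use a similar balance between explicit storage and periodicity for suffix arrays. Here there may be one direction of periodicity or two, as in the classification of Amir and Benson [2]. The case of one direction is the harder one.

We maintain the following strips and their parsings.

- **Border strips.** For each row $y$ of positions and each block, take the text strip on the rows $[y,y+L\ell)\cup[y+h-L\ell,y+h)$ and the span of the block. These form one collection for Count, labeled in order of block and then of $y$. The border of $P$ is a pattern strip $P_\partial$.
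- **Middle strips.** For $a\in[\ell]$, let $P_a$ be the pattern strip on the rows $[\ell-a,h-a)$. These form one collection for Find. For each region $R$ with first position $(y_0,x_0)$, let $M_R$ be the text strip on the rows $[y_0+\ell,y_0+h)$ and the span of its block.

From now on, fix a region $R$. A position $(y_0+a,x_0+x)\in R$ is a *candidate* if $P_a$ occurs in $M_R$ at $x$. Every occurrence in $R$ is a candidate, and every candidate matches on $J_1$. A vector $u$ is *short* if $|u_1|\le\ell$ and $|u_2|\le b$. The difference of any two positions of $R$ is short.

**Observation 2.** *The difference of two candidates is a period of $P$ on $J_1$.*

**Proof:** Let $z$ and $z+u$ be candidates, and let $p,p+u\in J_1$. Then $P[p+u]=T[z+u+p]=P[p]$. □

**Lemma 7.** *If some parallel short vectors are periods of $P$ on $J_i$, then their gcd is a period of $P$ on $J_{i+2}$.*

**Proof:** Write the vectors as $t_1v,\dots,t_rv$ with $v$ primitive, and let $t=\max_j|t_j|$. Take $p\in J_{i+2}$. If $v$ is not vertical, orient it towards the vertical side of the pattern that is farther from $p$. Since $tv$ is short, the points $p,p+v,\dots,p+2tv$ lie in $J_i$. So the symbols on $(p+\mathbb Zv)\cap J_i$ form a string of length greater than $2t$. This string has all the nonzero periods $|t_j|$, and by Lemma 1 it has their gcd as a period. □

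### 4.2 Counting in a Periodic Region

Let $H_i=[y_0+(i+1)\ell,\ y_0+h-i\ell)$. For every $z\in R$, this interval contains the rows of $z+J_{i+1}$ and is contained in the rows of $z+J_i$.

Let $z$ be a candidate, let $1\le i\le L-2$, and let $U$ be a set of one or two short periods of $P$ on $J_i$. Call an interval $C$ of columns *good* if every vector in $U$ is a period of $T$ on $H_i\times C$. The interval $[z_2,z_2+w)$ is good, because $z$ matches on $J_i$.

Since the vectors in $U$ are short, the union of two good intervals that share at least $b$ columns is good. Hence there is a unique maximal good interval $C$ containing $[z_2,z_2+w)$. We find it in $\tilde O(1)$ time by one binary search for each end. A position $z'\in R$ is *admissible* if $[z'_2,z'_2+w)\subseteq C$.

Every occurrence in $R$ is admissible. Indeed, the columns of its window form a good interval that shares more than $w-b\ge b$ columns with $[z_2,z_2+w)$.

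**Lemma 8.** *Let $U=\{u,v\}$, with $u$ and $v$ linearly independent. A position in $R$ is an occurrence if and only if it is admissible and matches on the border.*

**Proof:** Necessity was just shown. Let $z'$ be admissible and match on the border. Both $p\mapsto P[p]$ and $p\mapsto T[z'+p]$ have the periods $u$ and $v$ on $J_{i+1}$, which contains $J_{L-1}$. Choose signs so that $u_2\ge0\ge v_2$.

Starting from any $p\in J_L$, walk as follows. Add $u$ if the current column is less than $w/2$, and add $v$ otherwise. The column stays in $[w]$. No point is visited twice, because $u$ and $v$ are independent. Hence the walk leaves $J_L$. Its first point $p'$ outside $J_L$ lies in $J_{L-1}\setminus J_L$, which is part of the border. Up to that point, each step preserves the symbol in both matrices. Therefore $P[p]=P[p']=T[z'+p']=T[z'+p]$. □

In this case one query $\mathrm{Count}(P_\partial,\Lambda,I)$ gives the answer, where $\Lambda$ selects the rows of $R$ and $I$ the admissible offsets.

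**Lemma 9.** *Let $U=\{u\}$, and suppose that all candidates lie in $z+\mathbb Zu$. A position in $R$ is an occurrence if and only if it lies in $z+\mathbb Zu$, is admissible, and matches on the border.*

**Proof:** Necessity is clear. Let $z'$ satisfy the three conditions, and let $p\in J_{i+1}$. The points $z+p$ and $z'+p$ lie in $H_i\times C$ and differ by a multiple of $u$. So $T[z'+p]=T[z+p]=P[p]$. Thus $z'$ matches on $J_{i+1}\supseteq J_L$ as well as on the border. □

If $u$ is horizontal, Lemma 9 concerns a single row of $R$. The border matches in that row form an arithmetic progression. We find its first, second and last terms by binary search with Count. We then intersect it with the admissible part of $z+\mathbb Zu$ using Euclid's algorithm. This takes $\tilde O(1)$ time.

### 4.3 Counting Along a Line

It remains to count border matches on a line $z+\mathbb Zu$ with $u_1>0$. This is not a box query, so we store the borders of the points on the line explicitly. The danger is that the line changes too often. We show that if a line with many points is replaced after few updates, then the pattern has additional periods, which we can use instead.

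**Lemma 10.** *Let $F$ be a rectangle of width at least $w-b$. Let the matrices $X$ and $X'$ have nonzero periods $u$ and $u'$ on $F$, respectively, where $ku$ and $ku'$ are short for an integer $k\ge1$. If $X$ and $X'$ differ in fewer than $k/2$ cells of $F$, then they agree on all of $F$ except possibly its top $2\ell$ and bottom $2\ell$ rows.*

**Proof:** Take $p\in F$ outside those rows. Choose the signs of $u$ and $u'$ so that neither points towards the vertical side of $F$ that is nearer to $p$. The other side is at distance at least $(w-b-1)/2\ge2b$. So $p+su+s'u'\in F$ for all $0\le s,s'\le k$.

Call a cell *clean* if $X$ and $X'$ agree on it. Choose $1\le s\le k$ so that $p+su$ is clean. Then choose $1\le s'\le k$ so that $p+s'u'$ and $p+su+s'u'$ are both clean. This is possible because fewer than $k$ values of $s'$ are excluded. Now
$$
\begin{aligned}
X[p]&=X[p+su]=X'[p+su]=X'[p+su+s'u']\\
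&=X[p+su+s'u']=X[p+s'u']=X'[p+s'u']=X'[p].\qquad\square
\end{aligned}
$$

For a short vector $u$ with $u_1>0$, let $\kappa(u)$ be the largest integer $k$ such that $ku$ is short. The *scale* of $u$ is $j=\lfloor\log\kappa(u)\rfloor\le\log\ell$. A line $z+\mathbb Zu$ has at most $\kappa(u)+1\le2^{j+1}$ points in $R$.

The *clock* of $R$ counts all pattern updates, and those text updates that fall in some window of $R$. For each $i\le L$ and each scale $j$, the region has a *slot* $(i,j)$, which is initially empty.

The slot may be *filled* with a pair $(z,u)$, where at that moment $z$ is a candidate and $u$ is a period of $P$ on $J_i$ of scale $j$. The slot then records the pair and the clock. It also keeps a search tree with one triple (name of the border, column, row) for each position in $(z+\mathbb Zu)\cap R$. Filling takes $\tilde O(2^j)$ time, and the names are kept current under later text updates. A slot is *fresh* if it is nonempty and the clock has advanced by less than $2^{j-1}$ since it was last filled.

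**Lemma 11.** *Let $z$ be a candidate, and let $u$ be a period of $P$ on $J_i$ of scale $j$, where $1\le i\le L-2$. If the slot $(i,j)$ is fresh and holds $(z',u')$, then $u'$ and $z'-z$ are periods of the current pattern on $J_{i+2}$.*

**Proof:** Let $P'$ and $T'$ be the pattern and the text at the time when the slot was filled. Put $k=2^j$. Both $ku$ and $ku'$ are short. Lemma 10, applied on $J_i$, shows that $P=P'$ on $J_{i+2}$. So $u'$ is a period of $P$ there.

Next, let $F=(z+J_i)\cap(z'+J_i)$, which has width at least $w-b$. On $F$, the matrix $T$ has period $u$, the matrix $T'$ has period $u'$, and they differ in fewer than $k/2$ cells. By Lemma 10, $T=T'$ on $(z+J_{i+2})\cap(z'+J_{i+2})$. If $p$ and $p+z'-z$ both lie in $J_{i+2}$, then $z'+p$ belongs to this intersection. Hence
$$P[p+z'-z]=T[z'+p]=T'[z'+p]=P'[p]=P[p].\qquad\square$$

The following procedure counts the occurrences in $R$. Its precondition is that $z$ is a candidate, that $u$ is a short period of $P$ on $J_i$ with $u_1>0$, and that all candidates lie in $z+\mathbb Zu$.

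**CountLine**$(z,u,i)$:

1. Let $j$ be the scale of $u$. If the slot $(i,j)$ is not fresh, fill it with $(z,u)$. Let $(z',u')$ be the pair in the slot.
2. If $u'$ and $z'-z$ both lie in $\mathbb Zu$, return the number of triples in the slot that have the name of $P_\partial$ and a column that is admissible for $U=\{u\}$.
3. If one of $u'$ and $z'-z$, say $v$, is not parallel to $u$, return the count given by Lemma 8 for $U=\{u,v\}$ on the slab $J_{i+2}$.
4. Otherwise, let $g=\gcd(u,u',z'-z)$, signed so that $g_1>0$. Return **CountLine**$(z,g,i+4)$.

**Lemma 12.** *When called with $i=3$, CountLine returns the number of occurrences in $R$. Apart from filling at most one slot, it takes $\tilde O(1)$ time.*

**Proof:** In Step 4, $u$ is a proper multiple of $g$, so $g_1\le u_1/2$. There are therefore at most $\lfloor\log\ell\rfloor$ recursive calls. Every call has $i\le3+4\lfloor\log\ell\rfloor=L-4$, so all the lemmas used below apply.

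Suppose that the condition of Step 2 holds. Then $u'=tu$ for an integer $t\ge1$, and
$$2^{j+1}>\kappa(u)\ge t\,\kappa(u')\ge t\,2^j .$$
So $t=1$, and the slot lists exactly the positions in $(z+\mathbb Zu)\cap R$. The answer is correct by Lemma 9, and it is one range count in the search tree. The condition of Step 2 always holds right after a fill, so at most one slot is filled.

In Steps 3 and 4 the slot is fresh. By Lemma 11, the short vectors $u$, $u'$ and $z'-z$ are all periods of $P$ on $J_{i+2}$. This justifies Step 3. In Step 4, Lemma 7 shows that $g$ is a period on $J_{i+4}$. Since $z+\mathbb Zu\subseteq z+\mathbb Zg$, the precondition of the recursive call holds. □

### 4.4 The Complete Algorithm

To *evaluate* a region $R$, call Find on $M_R$, with the labels $a$ that correspond to rows of $R$. There are four possible outcomes.

1. There is no candidate. The count is zero.
2. The summary is a single point. This is the only candidate, and we test it by fingerprints.
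3. The summary has three non-collinear points. By Observation 2, their differences give two independent short periods of $P$ on $J_1$. We apply Lemma 8.
4. The summary is collinear, with a point $z$ and gcd $u\ne0$. All candidates lie in $z+\mathbb Zu$. By Observation 2 and Lemma 7, $u$ is a short period of $P$ on $J_3$. If $u$ is horizontal, we proceed as described after Lemma 9. Otherwise we take $u_1>0$ and call CountLine$(z,u,3)$.

We store the count of each region, the sum of these counts, and the set of regions with a nonzero count. After an update we repair the strips and the slots, and then evaluate every region whose clock has advanced. The counts of the other regions cannot have changed.

Each evaluation describes the occurrences of its region as a single point, a Count query, an arithmetic progression, or a range in a slot. We store this description too. It allows the occurrences to be listed in $\tilde O(1)$ time each.

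**Time:** A text update changes $O(L\ell)$ border strips and $O(h/\ell)$ middle strips. It lies in the border of some window of only $O(L)$ regions. In each of these we recompute the names in all $O(\log^2n)$ slots, and each slot holds $O(\ell)$ triples. The update advances $O(h/\ell)$ clocks. Apart from fills, its cost is $\tilde O(\ell+h/\ell)$.

A pattern update changes at most $\ell+1$ strips and advances all $O(n^2/(w\ell))$ clocks. Apart from fills, its cost is $\tilde O(\ell+n^2/(w\ell))$.

A slot of scale $j$ is refilled only after at least $2^{j-1}$ ticks of its clock. We charge the cost $\tilde O(2^j)$ to these ticks. Each tick is charged $\tilde O(1)$ over all the slots of its region, which preserves both bounds.

The first fills of all slots cost $\tilde O(n^2/w)$ in total, and we count them as preprocessing. The total length of all strips is $O(n^2)$, so they are parsed and indexed in $\tilde O(n^2)$ time and space. We have proved the following.

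**Theorem 1.** *For every $1\le\ell\le h$, the number of occurrences of $P$ in $T$ can be maintained in amortized time $\tilde O(\ell+h/\ell)$ per text update and $\tilde O(\ell+n^2/(w\ell))$ per pattern update. The preprocessing time and the space are $\tilde O(n^2)$, and the occurrences can be listed in $\tilde O(1)$ time each. These guarantees hold with high probability for every polynomially long update sequence that is fixed in advance.*

**Theorem 2.** *With the same guarantees, every update can be handled in amortized time $\tilde O(\min\{h,n/\sqrt w\})\le\tilde O(n^{2/3})$.*

**Proof:** If $h\le n/\sqrt w$, use Observation 1. Otherwise use Theorem 1 with $\ell=\lceil n/\sqrt w\rceil\le h$. Since $\ell\ge\sqrt n$, we have $h/\ell\le\ell$. Also $n^2/(w\ell)\le\ell$. Finally, $\min\{h,n/\sqrt w\}\le\min\{w,n/\sqrt w\}\le n^{2/3}$. □

## 5 A Matching Lower Bound

The reduction uses the corner of the pattern. When a window slides along an antidiagonal, it sees only one cell of that antidiagonal. Moving a marker inside the pattern, which takes $O(1)$ updates, selects this cell.

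**Lemma 13.** *Let $h\le w\le n/2$ and $1\le s\le h-2$, and put*
$$r=\Big\lfloor\frac n{2h}\Big\rfloor\Big\lfloor\frac n{2w}\Big\rfloor\Big\lfloor\frac h{s+2}\Big\rfloor=\Theta\Big(\frac{n^2}{ws}\Big).$$
*For every Boolean $r\times s$ matrix $A$, there are binary $n\times n$ texts $T_{\mathbf u}$, for $\mathbf u\in\{0,1\}^r$, and binary $h\times w$ patterns $Q_j$, for $j\in[s]$, with the following properties. Any two texts differ in at most $2r$ cells. Each pattern has three ones. The pattern $Q_j$ occurs in $T_{\mathbf u}$ if and only if $\mathbf u_i=A[i,j]=1$ for some $i$.*

**Proof:** Cut $\lfloor n/(2h)\rfloor\lfloor n/(2w)\rfloor$ disjoint tiles of size $2h\times2w$ from the text. In each tile, place $g=\lfloor h/(s+2)\rfloor$ square boxes of side $s+2$. Relative to the tile, box $t\in[g]$ has its top-left corner at $(t(s+2),\,(g-1-t)(s+2))$. Let $o_0,\dots,o_{r-1}$ be the corners of all the boxes. Set
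$$T_{\mathbf u}[o_i+(j,s-1-j)]=A[i,j]\quad(j\in[s]),\qquad T_{\mathbf u}[o_i+(s,s)]=T_{\mathbf u}[o_i+(s,s+1)]=\mathbf u_i .$$
All other cells are zero. The ones of $Q_j$ are at $(0,0)$, $(s-j,j+1)$ and $(s-j,j+2)$.

The only horizontally adjacent ones in the text are the pairs that encode $\mathbf u_i=1$. An occurrence of $Q_j$ must align its own adjacent ones with such a pair. So it must be at $z=o_i+(j,s-1-j)$ for some $i$.

The window of this position stays within its tile. It misses the other boxes of the tile, because each of them is entirely above $z$ or entirely to the left of $z$. Among the cells that encode row $i$ of $A$, it contains only $z$ itself. It also contains both cells that encode $\mathbf u_i$. Thus it equals $Q_j$ exactly when $A[i,j]=\mathbf u_i=1$. □

In the next theorem, $h$, $w$ and $s$ are efficiently computable functions of $n$. The data structure may be randomized, with each answer correct with probability at least $2/3$. Its amortized bounds may have an additive term polynomial in $n$.

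**Theorem 3.** *Let $h\le w\le n/2$ and $s\le h-2$, and suppose that both $s$ and $n^2/(ws)$ are $n^{\Omega(1)}$. Under the OMv conjecture, for every $\varepsilon>0$, no data structure with polynomial preprocessing time can decide whether $P$ occurs in $T$ with amortized time $O(s^{1-\varepsilon})$ per text update and $O((n^2/(ws))^{1-\varepsilon})$ per pattern update. This holds for a binary alphabet, and even if answers are required only after pattern updates.*

**Proof:** Suppose that such a data structure exists, and initialize it for an $r\times s$ matrix $A$ as in Lemma 13. Given $(\mathbf u,\mathbf v)$, change the text to $T_{\mathbf u}$ with $O(r)$ updates. For each $j$ with $\mathbf v_j=1$, change the pattern to $Q_j$ with $O(1)$ updates and read the answer. This computes $\mathbf u^\top A\mathbf v$ in amortized time
$$O(rs^{1-\varepsilon}+sr^{1-\varepsilon})=O(rs\,n^{-\gamma})$$
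for a constant $\gamma>0$.

Choose a constant $c\ge3$ such that the preprocessing time and the additive term are $O(n^{c-1})$. Given an $N\times N$ instance of the problem in Lemma 3, take $n=\lfloor N^{1/c}\rfloor$. Split the matrix into $O(N^2/(rs))$ submatrices of size $r\times s$, padding with zeros, and use one data structure for each. The product for a pair of vectors is the disjunction of the products for the submatrices. The total time for $N$ pairs is
$$O\Big(\frac{N^2}{rs}\big(n^{c-1}+N\,rs\,n^{-\gamma}\big)\Big)=N^{3-\Omega(1)}.$$
Taking majorities over $O(\log N)$ independent copies makes all answers correct with probability at least $2/3$. This contradicts Lemma 3. □

**Theorem 4.** *Let $h=n^{\Omega(1)}$ and $h\le w\le n/2$. Under the OMv conjecture, for every $\varepsilon>0$, no data structure with polynomial preprocessing time can decide whether $P$ occurs in $T$ in amortized time $O(\min\{h,n/\sqrt w\}^{1-\varepsilon})$ per update. In particular, time $O(n^{2/3-\varepsilon})$ is impossible for $h=w=\lfloor n^{2/3}\rfloor$.*

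**Proof:** Apply Theorem 3 with $s=\lfloor\min\{h,n/\sqrt w\}\rfloor-2$. Then $s=n^{\Omega(1)}$ and $n^2/(ws)\ge s$. □

For $\sqrt h\le\ell\le\min\{h,n/\sqrt w\}$, the two bounds in Theorem 1 become $\tilde O(\ell)$ and $\tilde O(n^2/(w\ell))$. Under the assumptions of Theorem 4, they cannot both be improved by a polynomial factor. This is Theorem 3 with $s=\ell-2$.

## 6 Applications

### 6.1 Dynamic Text and Static Pattern

Setting $\ell=\lceil\sqrt h\rceil$ in Theorem 1 gives the following bound for the two-dimensional version of the problem studied in [5].

**Theorem 5.** *The number of occurrences of a fixed $h\times w$ pattern, $h\le w$, can be maintained in $\tilde O(\sqrt h)$ amortized time per text update, with the guarantees of Theorem 1.*

### 6.2 Dynamic Indexing

In one dimension, an index can have polylogarithmic update time and query time almost linear in the size of the pattern [22, 1]. In two dimensions this fails, even for square patterns.

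**Theorem 6.** *Under the OMv conjecture, for every $0<\varepsilon<1/2$, no index with polynomial preprocessing time supports text updates in amortized time $O(n^{1/2-\varepsilon})$ and decides in $\tilde O(m^2)$ time whether a given $m\times m$ pattern occurs.*

**Proof:** Take $h=w=m=\lfloor n^{(1-\varepsilon)/2}\rfloor$ and $s=m-2$. Then $n^2/(ws)=\Theta(n^{1+\varepsilon})$. Handle each pattern update by one query, which costs $\tilde O(n^{1-\varepsilon})$. Both costs are polynomially below the thresholds of Theorem 3. □

### 6.3 Dynamic Suffix Arrays and Longest Common Submatrices

The *suffix* of $T$ at a cell $z$ is the largest square with top-left corner $z$. It is read in L-shaped layers of increasing size, each consisting of a column segment and a row segment. The *two-dimensional suffix array* lists the cells in the lexicographic order of their suffixes [14, 19]. In one dimension, both the suffix array [18] and the longest common substring of two strings [8] can be maintained in polylogarithmic time.

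**Theorem 7.** *Under the OMv conjecture, for every $\varepsilon>0$, neither of the following is possible with polynomial preprocessing time and $O(n^{2/3-\varepsilon})$ amortized time per operation:*

1. *supporting substitutions in an $n\times n$ matrix and lookups in its two-dimensional suffix array;*
2. *maintaining, under substitutions, the side of the largest common square submatrix of two matrices of side at most $n$.*

**Proof:** Take $h=w=\lfloor n^{2/3}\rfloor$. The occurrences of $P$ form an interval of the suffix array. With fingerprints we can compare $P$ to any suffix in $\tilde O(1)$ time, by a binary search for the first differing layer and another inside that layer. So $O(\log n)$ lookups decide whether $P$ occurs. For (2), $P$ occurs exactly when the largest common square of $P$ and $T$ has side $h$. In both cases Theorem 4 applies. □

## 7 Conclusions and Open Problems

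Assuming the OMv conjecture, the update time of exact two-dimensional pattern matching is $\min\{h,n/\sqrt w\}$ up to subpolynomial factors, for all polynomially large patterns with $w\le n/2$. The hardest square patterns have side $n^{2/3}$, and larger ones are easier.

Our algorithm is randomized and its bounds are amortized. We do not know whether the same bounds can be achieved deterministically or in the worst case. Our lower bound requires both matrices to change, so a static pattern may admit polylogarithmic update time. The correct exponent in three or more dimensions also remains open.
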